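\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb{R}}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
\def\sG{\mathsf{G}}
\def\sI{\mathsf{I}}
\def\sM{\mathsf{M}}
\def\sv{\mathsf{v}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Symmetry, compactness and nondegeneracy\\ for the critical Semirestricted Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small We study positive finite energy solutions to the critical equation for $(-\Delta)^s$ in $\R^n_+$ under the nonlocal Neumann condition. For $n\ge2$ and all $s\in(0,1)$ we compute the Green function, prove that every solution is radial in the hyperbolic metric, and show that the solution set is compact up to symmetries. For $n\ge3$ the solution is unique and nondegenerate if $s$ is close to $1$, and a nondegenerate solution exists for all $s$ outside a discrete set. As an application, we construct solutions in bounded domains that concentrate at prescribed critical points of the mean curvature. Uniqueness for all $s$ is left open.}

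\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 35R11; 35B33; 35A02; 35B25.
\end{abstract}

\section{Introduction}

Let $n\ge3$ and $\R^n_\pm=\{x=(x_1,x')~|~\pm x_1>0\}$. A positive solution to $-\Delta u=u^{\frac{n+2}{n-2}}$ in $\R^n_+$ with zero normal derivative extends evenly to $\R^n$. Hence it is an Aubin--Talenti function centered on the boundary \cite{CGS}, and its linearized equation has only the solutions produced by symmetries \cite{Rey,BE}. These two facts support the theory of critical Neumann problems in bounded domains, whose solutions concentrate at critical points of the mean curvature \cite{AM,AMY}.

Musina and Nazarov \cite{MN} studied three fractional Neumann Laplacians on $\R^n_+$. For the Spectral one, reflection leads again to $\R^n$, where classification \cite{CLO,Li} and nondegeneracy \cite{DPS} are known. This paper deals with the {\em Semirestricted} one, which corresponds to the Neumann condition of Dipierro, Ros-Oton and Valdinoci \cite{DRV}. Here no reflection is available and no explicit solution is known.

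From now on $n\ge2$, $s\in(0,1)$, and
$$
a=\frac{n-2s}{2},\qquad p=\frac{n+2s}{n-2s}.
$$
Let $K(x,y)=C_{n,s}|x-y|^{-n-2s}$ be the kernel of $(-\Delta)^s$. For $Z\subseteq\R^{2n}$ we put
$$
\E(u,\f;Z)=\frac12\iint_Z(u(x)-u(y))(\f(x)-\f(y))K(x,y)\,dxdy,
$$
and we omit $Z$ when it equals $T:=\R^{2n}\setminus(\R^n_-)^2$. By \cite[Section 4]{MN}, the functions $u:\R^n\to\R$ with $u|_{\R^n_+}\in L^{p+1}$ and $\E(u,u)<\infty$ form a Hilbert space $\D$ with scalar product $\E$, continuously embedded into $L^{p+1}(\R^n_+)$. We consider the problem
\begin{equation}\label{P}
(-\Delta)^su=u^p~~\text{in }\R^n_+,\qquad
\mathcal N_su(x):=\int_{\R^n_+}(u(x)-u(y))K(x,y)\,dy=0~~\text{in }\R^n_-.
\end{equation}
By a {\em solution} we mean a nonnegative $u\in\D\setminus\{0\}$ such that $\E(u,\f)=\int_{\R^n_+}u^p\f$ for all $\f\in\D$. It is determined by its restriction to $\R^n_+$. We call it {\em nondegenerate} if every $\phi\in\D$ satisfying
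\begin{equation}\label{lin}
\E(\phi,\f)=p\int_{\R^n_+}u^{p-1}\phi\f\qquad\text{for all }\f\in\D
\end{equation}
is a linear combination, on $\R^n_+$, of $\partial_2u,\dots,\partial_nu$ and $x\cdot\nabla u+au$.

Up to a factor, extremals for the Sobolev constant of $\D$ solve (\ref{P}). Their existence was reduced in \cite{MN} to a strict inequality, which was proved there for $s$ close to $1$ and conjectured in general. Cinti, Talluri and Weth \cite{CTW} and DelaTorre, Dipierro, Pistoia and Valdinoci \cite{DDPV} have recently proved this conjecture. The extremal constructed in \cite{DDPV} is radial in $x'$, and that paper singles out the understanding of the half space profile as the key to bounded domains. To our knowledge, nothing was available on the uniqueness or nondegeneracy of this profile.

Our starting point is the Green function. Let $c_s|x|^{-2a}$ be the fundamental solution of $(-\Delta)^s$ and let $y^*=(-y_1,y')$. In Section \ref{S:Green} we prove the next theorem.

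\begin{Theorem}\label{T:Green}
There is a function $h_s\in C[0,1]$ with $h_s(0)>0$, given by (\ref{h}) below, such that
\begin{equation}\label{G}
G_s(x,y)=\frac{c_s}{|x-y|^{2a}}+\frac{1}{|x-y^*|^{2a}}\,h_s\Big(\frac{|x-y|}{|x-y^*|}\Big)
\end{equation}
is the Green function: if $f\in L^{\frac{p+1}{p}}(\R^n_+)$, $u\in\D$ and $\E(u,\f)=\int f\f$ for all $\f\in\D$, then $u=\int G_s(\cdot,y)f(y)\,dy$ on $\R^n_+$. Moreover, $|x-y|^{2a}G_s$ lies between two positive constants, and $(x_1y_1)^aG_s$ is a strictly decreasing function of the hyperbolic distance between $x$ and $y$.
\end{Theorem}

Thus (\ref{P}) is invariant under the M\"obius transformations of $\R^n_+$. For $\Upsilon\in C[0,1]$, $\ell>0$ and $\xi\in\partial\R^n_+$ we put
$$
\Upsilon_{\ell,\xi}(x)=\Big(\frac{2\ell}{\ell^2+|x-\xi|^2}\Big)^{a}\,\Upsilon\Big(\frac{2\ell x_1}{\ell^2+|x-\xi|^2}\Big),\qquad x\in\R^n_+.
$$
The following result is proved in Sections \ref{S:Sym} and \ref{S:Bounds}.

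\begin{Theorem}\label{T:Structure}
\begin{itemize}
\item[$i)$] Every solution to (\ref{P}) has the form $\Upsilon_{\ell,\xi}$, where the {\em profile} $\Upsilon\in C[0,1]$ is positive and $t^a\Upsilon(t)$ is strictly increasing. In particular, its boundary values are those of a Talenti function.
\item[$ii)$] For $u=\Upsilon_{\ell,\xi}$, every solution to (\ref{lin}) is the sum of a combination of $\partial_2u,\dots,\partial_nu$, $x\cdot\nabla u+au$ and of a solution of the form $\Psi_{\ell,\xi}$, $\Psi\in C[0,1]$.
\item[$iii)$] If $s$ ranges over a compact subset of $(0,1)$, then the profiles of all solutions form a compact subset of $C[0,1]$.
\end{itemize}
\end{Theorem}

No bound on the energy enters $iii)$. This lets us follow the whole solution set as $s$ varies. In Section \ref{S:s} we obtain the next two theorems.

\begin{Theorem}\label{T:Unique}
Let $n\ge3$. There is $s_n<1$ such that for $s\in(s_n,1)$ problem (\ref{P}) has exactly one solution up to dilations and translations, and it is nondegenerate. In particular, the Sobolev extremal is unique up to these symmetries and multiplication by constants.
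\end{Theorem}

\begin{Theorem}\label{T:Odd}
Let $n\ge3$. There is a set $\Sigma_n\subset(0,1)$, without accumulation points in $(0,1]$, such that for $s\notin\Sigma_n$ the number of profiles of nondegenerate solutions to (\ref{P}) is finite and odd. In particular, a nondegenerate solution exists.
\end{Theorem}

These statements fall short of a complete classification. For $s\le s_n$ we do not prove uniqueness, and we do not know whether the solutions in Theorem \ref{T:Odd} are extremals. However, one nondegenerate solution is enough for gluing constructions. Let $\Omega\subset\R^n$ be a smooth bounded domain and let $H$ be the mean curvature of $\partial\Omega$, positive for balls. Consider
\begin{equation}\label{POmega}
(-\Delta)^su+\lambda u=u^p~~\text{in }\Omega,\qquad \int_\Omega(u(x)-u(y))K(x,y)\,dy=0~~\text{for }x\notin\overline\Omega.
\end{equation}
In Section \ref{S:Domains} we prove a nonlocal counterpart of the concentration results in \cite{AMY}.

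\begin{Theorem}\label{T:Domains}
Let $n>4s$ and $s\in(\frac12,1)\setminus\Sigma_n$, and let $U$ be a nondegenerate solution to (\ref{P}). Let $\xi^0_1,\dots,\xi^0_k$ be distinct isolated critical points of $H$, at which $H>0$ and $\nabla H$ has nonzero local degree. Then for all large $\lambda$ problem (\ref{POmega}) has a nonnegative weak solution $u_\lambda$, and
$$
\chi_\Omega\,u_\lambda^{p+1}\,dx\rightharpoonup\Big(\int_{\R^n_+}U^{p+1}\Big)\sum_{i=1}^k\delta_{\xi_i^0}\qquad\text{as }\lambda\to\infty.
$$
\end{Theorem}

Minima and saddle points of $H$ are allowed, and $k$ is arbitrary.

We borrow several tools. The hyperbolic point of view on half space inequalities is that of \cite{BFL,LY}. The denominator in (\ref{m}) is essentially the Mellin symbol found in \cite{DRVW}. Its complex zeros produce solutions that oscillate near the boundary, and we were not able to adapt the oscillation method of \cite{FLS}. Green function estimates for related jump processes are in \cite{KSV}. We use moving planes in integral form \cite{CLO,LLW} and a Pohozaev inequality modeled on \cite{JLX}. Uniqueness by perturbation from $s=1$ appears in \cite{FV}, and the parity argument comes from analytic bifurcation theory \cite{Da,BT}. A technical lemma is proved in Appendix \ref{A}.

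\bigskip
\noindent{\small{\bf Notation.} $B_r$ is the ball of radius $r$ centered at the origin, and $B=B_1$. We write $c,C$ for positive constants and $\E(u;Z)=\E(u,u;Z)$. The space $\D^s(\R^n)$ is the completion of $C_0^\infty(\R^n)$ in the norm $\E(\cdot\,;\R^{2n})^{1/2}$. We recall that $\int_{\R^n_+}K(x,y)\,dy=\gamma_s|x_1|^{-2s}$ for $x\in\R^n_-$, where $\gamma_s=\Gamma(2s)\sin(\pi s)/\pi$.}

\section{The Green function and proof of Theorem \ref{T:Green}}\label{S:Green}

We regard $\R^n_+$ as hyperbolic space, with distance $d=d(x,y)$ and measure $d\mu=x_1^{-n}dx$. Then
$$
2(\cosh d-1)=\frac{|x-y|^2}{x_1y_1},\qquad 2(\cosh d+1)=\frac{|x-y^*|^2}{x_1y_1}.
$$
In the ball model the same formulas hold with $x_1$ replaced by $\varrho(x)=\frac12(1-|x|^2)$ and $|x-y^*|$ replaced by $[x,y]=(|x-y|^2+4\varrho(x)\varrho(y))^{1/2}$. We will use the elementary estimate, valid for $\alpha>-1$ and $\beta\ne0$,
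\begin{equation}\label{FR}
\int_B\frac{\varrho(\zeta)^\alpha\,d\zeta}{[\zeta,y]^{n+\alpha+\beta}}\le C\big(1+\varrho(y)^{-\beta}\big).
\end{equation}

For a kernel $\mathsf k$ depending on $d$ we put $\mathsf k*v=\int\mathsf k(d(\cdot,y))v(y)\,d\mu(y)$. Its spherical transform is defined by $\mathsf k*y_1^{\frac{n-1}2+\nu}=\widehat{\mathsf k}(\nu)\,x_1^{\frac{n-1}2+\nu}$. On kernels for which this integral converges absolutely at $\nu=0$, the transform, restricted to imaginary $\nu$, is injective and turns convolutions into products \cite{He}. We need the kernels
$$
\sI=\frac{c_s}{(2\cosh d-2)^{a}},\qquad \sI^\dagger=\frac{c_s}{(2\cosh d+2)^{a}},\qquad \mathsf q=\frac{C_{n,s}}{(2\cosh d+2)^{n-a}}.
$$
Put $g_\sigma(\nu)=\Gamma(\frac12+\sigma+\nu)\Gamma(\frac12+\sigma-\nu)$ and $\theta_s=g_s/\Gamma(2s)$. Integration in $y'$ leaves Beta integrals in $y_1$. For $s<\frac12$ and imaginary $\nu$ they give
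\begin{equation}\label{symbols}
\widehat{\sI}=\frac{\cos\pi\nu}{\pi}\,g_{-s},\qquad \widehat{\sI^\dagger}=\frac{\sin\pi s}{\pi}\,g_{-s},\qquad \widehat{\mathsf q}=\gamma_s\theta_s.
\end{equation}

We look for the solution as the Riesz potential of $f$ and of an image charge in $\R^n_-$. The image will be produced by the multiplier
\begin{equation}\label{m}
m_s(\nu)=\frac{\theta_s(\nu)\cos\pi\nu-\sin\pi s}{\cos\pi\nu-\theta_s(\nu)\sin\pi s}.
\end{equation}
We call $s_0\in(0,1]$ {\em admissible} if $2s_0<n$. The next lemma is proved in Appendix \ref{A}.

\begin{Lemma}\label{L:m}
Let $s_0$ be admissible. For every small $\delta>0$ there is a complex disc around $s_0$ in which $m_s=\widehat{\sM}_s$ for a smooth kernel $\sM_s$, holomorphic in $s$ and such that
\begin{equation}\label{Mdecay}
|\sM_s(d)|\le C(\cosh d)^{-\frac n2-\delta}.
\end{equation}
Moreover, $1+m_{s_0}(s_0-\frac12)\ne0$.
\end{Lemma}

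We define $h_s$ by
\begin{equation}\label{h}
(\sI^\dagger*\sM_s)(d)=(2\cosh d+2)^{-a}\,h_s(\tanh\tfrac d2),
\end{equation}
and put $\sG=\sI+\sI^\dagger*\sM_s$. Then (\ref{G}) reads $G_s=(x_1y_1)^{-a}\sG(d)$. The corresponding kernel in the ball is
\begin{equation}\label{GB}
G^B_s(x,y)=(\varrho(x)\varrho(y))^{-a}\sG(d)=c_s|x-y|^{-2a}+R(x,y),\quad R(x,y)=[x,y]^{-2a}h_s\Big(\frac{|x-y|}{[x,y]}\Big).
\end{equation}

\begin{Lemma}\label{L:h}
Near any admissible $s_0$, the map $s\mapsto h_s$ is holomorphic with values in $C[0,1]$. The function $R(\cdot,y)$ is real analytic in $B$, with derivatives bounded on compact subsets uniformly in $y$ and $s$. Moreover, $h_s(1)=c_sm_s(s-\frac12)$, and $h_1\equiv c_1$ if $n\ge3$.
\end{Lemma}

\proof By (\ref{h}) and (\ref{Mdecay}),
\begin{equation}\label{Mball}
R(x,y)=c_s\int_B\frac{M(\zeta,y)}{[x,\zeta]^{2a}}\,d\zeta,\qquad |M(\zeta,y)|\le C\,\frac{\varrho(\zeta)^{\delta-s}\varrho(y)^{s+\delta}}{[\zeta,y]^{n+2\delta}},
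\end{equation}
where $M(\zeta,y)=\varrho(\zeta)^{a-n}\varrho(y)^{-a}\sM_s(d(\zeta,y))$, and $s$ stands for $\mathrm{Re}\,s$ in the bound. By (\ref{FR}), $\int|M(\zeta,y)|\,d\zeta\le C$. This gives the assertion on $R$.

Next, $h_s(|x|)=R(x,0)$. Estimate (\ref{FR}), with $\alpha$ slightly smaller than $\delta-s$, shows that the integral for $R(x,0)$ converges uniformly for $x\in\overline B$ and $s$ near $s_0$. The first assertion follows. For $|x|=1$ this integral equals $c_s\int\sM_s(d(\zeta,0))\big(\frac{1-|\zeta|^2}{|x-\zeta|^2}\big)^ad\mu(\zeta)$, which is $c_sm_s(\frac12-s)$; recall that $m_s$ is even. If $s=1$, then $R(\cdot,0)$ is radial and harmonic, hence constant, and $m_1(\frac12)=\theta_1(\frac12)=1$. \QED

\noindent{\bf Proof of Theorem \ref{T:Green}.}
Let $f\in C^\infty_0(\R^n_+)$ and $\mathsf f=x_1^{n-a}f$. Define $f_-$ on $\R^n_-$ by $f_-(x^*)=x_1^{a-n}(\sM_s*\mathsf f)(x)$, and let $u$ be the Riesz potential of $f+f_-$. By (\ref{Mdecay}),
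\begin{equation}\label{fminus}
|f_-(x)|\le C|x_1|^{\delta-s}(1+|x|)^{-n-2\delta}.
\end{equation}
Thus $f_-\in L^1$ and $\int_{B_r(x)}|f_-|\le Cr^{n-s}$. Hence $u$ is bounded and belongs to $\D^s(\R^n)\cap C^s(\R^n)$. For $x\in\R^n_+$ we have
$$
x_1^au(x)=(\sG*\mathsf f)(x),\qquad x_1^au(x^*)=\big((\sI^\dagger+\sI*\sM_s)*\mathsf f\big)(x),
$$
and therefore
$$
x_1^{n-a}\mathcal N_su(x^*)=\big[\gamma_s(\sI^\dagger+\sI*\sM_s)-\mathsf q*(\sI+\sI^\dagger*\sM_s)\big]*\mathsf f.
$$
If $s<\frac12$, the transform of the bracket vanishes by (\ref{symbols}) and (\ref{m}). For fixed $x$ and $f$, the number $\mathcal N_su(x^*)$ is analytic in $s\in(0,1)$ by Lemma \ref{L:m}. So $\mathcal N_su=0$ for all $s$.

It follows that $\E(u,\f)=\int f\f$ if $\f\in\D$ vanishes on $\R^n_+$, and also if $\f\in C_0^\infty(\R^n_+)$. By \cite[Section 4]{MN}, every element of $\D$ is the sum of a function in $\D^s(\R^n)$ and a function vanishing on $\R^n_+$. It remains to consider $\f\in C_0^\infty(\R^n)$. Let $\f_\eps=\f\,\eta(x_1/\eps)$, where $\eta\in C_0^\infty(\R)$ equals $1$ near $0$. The identity holds for $\f-\f_\eps$, while
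$$
|\E(u,\f_\eps)|\le C\eps\int_0^\infty t^s\min\{1,t/\eps\}\,t^{-1-2s}dt=C\eps^{1-s}\to0.
$$
Thus $G_s$ is the Green function. Since $|G_s|\le C|x-y|^{-2a}$, general $f$ are handled by density and the Hardy--Littlewood--Sobolev inequality.

The function $u$ is the unique minimizer of $\frac12\E(u,u)-\int fu$. If $f\ge0$, comparison with $|u|$ gives $u\ge0$, so $\sG\ge0$. Let $\sigma$ be the reflection $x_2\mapsto-x_2$, and let $f$ be odd in $x_2$ and nonnegative for $x_2>0$. Then $u$ is odd. Since $K(x,y)\ge K(x,\sigma y)$ for $x_2,y_2>0$, replacing $u$ by $|u|\,\mathrm{sign}\,x_2$ does not increase the functional. Hence $G_s(x,y)\ge G_s(x,\sigma y)$ for $x_2,y_2>0$. Taking $x,y$ on a geodesic orthogonal to $\{x_2=0\}$, we see that $\sG$ is nonincreasing. Being analytic and nonconstant, it is strictly decreasing, hence positive.

Now $|x-y|^{2a}G_s=c_s+t^{2a}h_s(t)$ with $t=\tanh\frac d2$. This function is positive on $[0,1)$, and it does not vanish at $t=1$ by Lemmata \ref{L:m} and \ref{L:h}. The two-sided bound follows.

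Finally, let $v$ be the Riesz potential of $f\in C_0^\infty(\R^n_+)$. Then
$$
\iint G_sff\ge2\int fv-\E(v,v)=\iint\frac{c_sf(x)f(y)}{|x-y|^{2a}}+\E(v;(\R^n_-)^2).
$$
The last term is positive if $f\ge0$, $f\not\equiv0$. So $\sI^\dagger*\sM_s$ is a continuous, positive semidefinite, nonzero kernel. Its value on the diagonal is therefore positive, that is, $h_s(0)>0$. \QED

For $n\ge3$, the kernel $G_1$ is the classical Neumann Green function and has the same properties. By Lemma \ref{L:h}, all bounds are uniform on compact sets of admissible $s$.

\section{Symmetry}\label{S:Sym}

In Sections \ref{S:Sym}--\ref{S:s} we work in the ball. A M\"obius map $\Theta:B\to\R^n_+$ turns a solution $u$ into the function $|\Theta'|^a\,u\circ\Theta\in L^{p+1}(B)$, which we still call $u$. By Theorem \ref{T:Green}, problem (\ref{P}) is equivalent to
\begin{equation}\label{IE}
u=\mathcal G_s(u^p),\qquad \mathcal G_sf:=\int_BG_s^B(\cdot,y)f(y)\,dy.
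\end{equation}
We consider (\ref{IE}) for every admissible $s$, including $s=1$.

For large $L$, the map $\phi\mapsto\mathcal G_s(u^{p-1}\chi_{\{u>L\}}\phi)$ is a contraction both in $L^{p+1}(B)$ and in any given $L^q(B)$ with $p+1<q<\infty$. Hence $u\in L^q(B)$ for all finite $q$, and then $u$ is continuous and positive on $\overline B$. By Lemma \ref{L:h} and the usual bootstrap, $u$ is smooth in $B$.

\medskip
\noindent{\bf Proof of Theorem \ref{T:Structure}, $i)$.}
The function $\sv=\varrho^au$ belongs to $L^{p+1}(d\mu)$, vanishes at infinity and solves $\sv=\sG*\sv^p$. Choose $\Theta$ so that $\sv$ attains its maximum at the origin, and let $\gamma$ be a unit speed geodesic with $\gamma(0)=0$. Let $\Omega_\tau$ be the half space that contains $\gamma((\tau,\infty))$ and is bounded by the hyperplane orthogonal to $\gamma$ at $\gamma(\tau)$. Denote the reflection in this hyperplane by $y\mapsto y^\tau$, and put $\sv_\tau(y)=\sv(y^\tau)$. On $\Omega_\tau$,
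\begin{equation}\label{mp}
\sv(x)-\sv_\tau(x)=\int_{\Omega_\tau}\big[\sG(d(x,y))-\sG(d(x,y^\tau))\big](\sv^p-\sv_\tau^p)\,d\mu(y),
\end{equation}
and the bracket is positive. With $E_\tau=\Omega_\tau\cap\{\sv>\sv_\tau\}$, the Hardy--Littlewood--Sobolev inequality gives
$$
\|\sv-\sv_\tau\|_{L^{p+1}(E_\tau,\mu)}\le C\|\sv\|^{p-1}_{L^{p+1}(E_\tau,\mu)}\|\sv-\sv_\tau\|_{L^{p+1}(E_\tau,\mu)}.
$$
So $E_\tau$ is empty whenever $\|\sv\|_{L^{p+1}(E_\tau,\mu)}$ is small, in particular for large $\tau$.

Suppose that $\tau_0>0$ and that $E_\tau$ is empty for $\tau\ge\tau_0$. By (\ref{mp}), for each such $\tau$ either $\sv<\sv_\tau$ in $\Omega_\tau$ or $\sv\equiv\sv_\tau$. If $\sv\equiv\sv_{\tau_0}$, then $\gamma(2\tau_0)$ is a maximum point, and so $\sv\equiv\sv_\tau$ also for $\tau\in(\tau_0,2\tau_0)$. Then $\sv$ is invariant under a translation, which is impossible. Thus $\sv<\sv_{\tau_0}$ in $\Omega_{\tau_0}$, and $E_\tau$ stays empty for $\tau$ near $\tau_0$.

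We conclude that $\sv<\sv_\tau$ in $\Omega_\tau$ for all $\tau>0$. As $\gamma$ is arbitrary, $\sv$ is radial and strictly decreasing. Back in $\R^n_+$, the function $x_1^au$ depends only on the distance $r$ from a point $\xi+\ell e_1$, and $\cosh r=(\ell^2+|x-\xi|^2)/(2\ell x_1)$. This proves $i)$, with $\Upsilon\big(\frac{1-|x|^2}{1+|x|^2}\big)=\big(\frac{1+|x|^2}2\big)^au(x)$ for $x\in\overline B$. \QED

\noindent{\bf Proof of Theorem \ref{T:Structure}, $ii)$.}
Equation (\ref{lin}) becomes $\phi=\mathcal G_s(V\phi)$, with the bounded potential $V=pu^{p-1}$. Its integrable solutions are continuous on $\overline B$.

For a unit vector $e$, the derivative of $u$ along the hyperbolic translations in the direction $e$ is $Z_e=\varrho^{-a}\sv'(r)\,x\cdot e/|x|$. Since $\sv$ decreases and $\sv\le Ce^{-ar}$, we have $\|Z_e\|_{L^1(B)}\le C\int_0^\infty e^{(a-1)r}|\sv'|\,dr<\infty$. So we may differentiate (\ref{IE}) in $L^1(B)$, and we find $Z_e=\mathcal G_s(VZ_e)$. Dilations and horizontal translations act simply transitively on $\R^n_+$. Hence the $Z_e$ span the space corresponding to $\partial_2u,\dots,\partial_nu$, $x\cdot\nabla u+au$.

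Let $\sigma_e$ be the reflection in $e^\perp$. On functions odd under $\sigma_e$, the operator $\mathcal G_sV$ acts through the kernel $\big(G_s^B(x,y)-G_s^B(x,\sigma_ey)\big)V(y)$, which is positive on the half ball $\{x\cdot e>0\}$. It is compact and self-adjoint in $L^2(Vdx)$, and $-Z_e$ is a nonnegative eigenfunction with eigenvalue $1$. By the Perron--Frobenius theorem this eigenvalue is simple. Therefore, a solution $\phi$ that is orthogonal in $L^2(Vdx)$ to all the $Z_e$ is even under every $\sigma_e$, that is, radial. \QED

\section{A priori bounds}\label{S:Bounds}

The next lemma contains Theorem \ref{T:Structure}, $iii)$. Its proof rests on the inequality $h_s(0)>0$.

\begin{Lemma}\label{L:compact}
Let $J$ be a compact set of admissible exponents. The pairs $(s,u)$, where $s\in J$ and $u$ is a positive radial solution to (\ref{IE}), form a compact subset of $J\times C(\overline B)$.
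\end{Lemma}

\proof We may assume that $J$ has small diameter. Put $f=u^p$. By Section \ref{S:Sym}, $\varrho^au$ is radially decreasing, and so
\begin{equation}\label{qm}
u(x)\le Cu(y)\qquad\text{if }|y|\le|x|\le\tfrac34.
\end{equation}

{\em Step 1: bounds away from the origin.} From $\min u\ge c\|f\|_1\ge c(\min u)^p$ we get $\|f\|_1\le C$. By (\ref{qm}), $u(x)\ge c|x|^{2s}u(x)^p$, that is, $u\le C|x|^{-a}$ on $B_{3/4}$.

Since $n+2s>2$, we can fix $\kappa$ with $\max\{0,1-2s\}<\kappa<1/p$. Let $N$ be the maximum of $u$ on $\{|x|\ge\frac14\}$. Integrating first over spheres, for $|x|\ge\frac12$ we obtain
$$
u(x)\le C+C\int_{1/4}^1\big||x|-r\big|^{-\kappa}f(r)\,dr\le C+CN^{p\kappa}\|f\|_1^{1-\kappa}.
$$
Hence $N\le C$.

{\em Step 2: a Pohozaev inequality.} Put
$$
w(r)=r^au(r),\qquad X(r)=r^{-a}\int_{B_r}f,\qquad Y(r)=r^a\Big(\|f\|_1+\int_{B\setminus B_r}\frac{f(y)\,dy}{|y|^{2a}}\Big).
$$
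By (\ref{qm}), $u(r)$ is bounded by a multiple of the mean of $u$ over $B_r$. Together with a direct computation, this gives for $r\le\frac12$
\begin{equation}\label{XY}
w\le C(X+Y),\qquad rX'=-aX+|\mathbb S^{n-1}|\,w^p.
\end{equation}
We claim that, for some $r_0>0$ depending only on $n$ and $J$,
\begin{equation}\label{Poh}
w^{p+1}\ge c\,XY\qquad\text{on }(0,r_0].
\end{equation}

Let a dot denote the operator $x\cdot\nabla_x+a$. For $I=c_s|x-y|^{-2a}$, the kernel $\dot I=ac_s(|y|^2-|x|^2)|x-y|^{-2a-2}$ is antisymmetric. Therefore
\begin{equation}\label{Poh2}
\frac{|\mathbb S^{n-1}|}{p+1}\,w(r)^{p+1}=\int_{B_r}f\,\dot u\ \ge\iint_{B_r\times(B\setminus B_r)}\dot I\,f(x)f(y)+\iint_{B_r\times B}\dot R\,f(x)f(y).
\end{equation}
To justify this, replace $|x-y|^2$ by $|x-y|^2+\eta^2$ in $I$. The symmetric part of $\dot I$ is then $ac_s\eta^2(|x-y|^2+\eta^2)^{-a-1}$, whose integral tends to $0$ with $\eta$. The first double integral is handled by Fatou's lemma.

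For $|x|<|y|$ we have $\dot I\ge c|y|^{2s-2}(|y|^2-|x|^2)|x-y|^{-n}$, because $2a+2\ge n$. By Poisson's formula, the spherical means of $\dot I$ are at least $c|y|^{-2a}$. By Lemma \ref{L:h}, $\dot R=ah_s(|y|)+O(|x|)$. Choose $r_1$ so that $h_s\ge c$ on $[0,r_1]$, and then $r_0$ much smaller than $r_1$. For $|x|\le r_0$ we get $\dot R\ge c$ if $|y|\le r_1$, and $\dot I+\dot R=aG_s^B(0,y)+O(|x|)\ge c$ if $|y|\ge r_1$. Now (\ref{Poh}) follows from (\ref{Poh2}).

{\em Step 3: no blow up at the origin.} Suppose that $u_j(0)\to\infty$ and $s_j\to s$. Put $\eps_j=u_j(0)^{-1/a}$ and $U_j(x)=\eps_j^au_j(\eps_jx)$, where $a$ and $p$ correspond to $s_j$. By (\ref{qm}) and Step 1 the $U_j$ are bounded, and locally uniformly
$$
U_j(x)=c_{s_j}\int_{|y|<1/\eps_j}\frac{U_j(y)^p}{|x-y|^{2a}}\,dy+o(1).
$$
The contribution of $\{|y|>L\}$ is bounded, and its gradient on $B_{L/2}$ is $O(1/L)$. So a subsequence converges locally uniformly to a bounded function $U_\infty$ such that $U_\infty(0)=1$ and $U_\infty=\int I\,U_\infty^p\,dy+\beta$, with a constant $\beta\ge0$. The integral would diverge if $\beta>0$, hence $\beta=0$. By \cite{CLO,Li}, $U_\infty=(1+c|x|^2)^{-a}$. It also follows that the contributions of $\{|y|>L\}$ converge. Thus, at $r_j=L\eps_j$,
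$$
X(r_j)\to L^{-a}\int_{B_L}U_\infty^p\asymp L^{-a},\qquad Y(r_j)\to L^a\int_{|y|>L}\frac{U_\infty^p}{|y|^{2a}}\asymp L^{-a-2s}.
$$
Fix a large $L$ and then a large $j$. At any $r\in[r_j,r_0]$ where $Y\le X\le X(r_j)$, formulas (\ref{XY}) and (\ref{Poh}) give
$$
Y\le CX^p\le X/2,\qquad rX'\le-aX+CX^p<0.
$$
So these inequalities persist up to $r_0$. There $X\le r_0^{-2a}Y\le CX^p$. This contradicts $0<X(r_0)\le CL^{-a}$ if $L$ is large.

We have proved that $\max u\le C$. Equation (\ref{IE}) now gives equicontinuity and $\max u\ge c$. Hence limits of solutions are nontrivial, and so positive, solutions. \QED

\section{Dependence on $s$: proofs of Theorems \ref{T:Unique} and \ref{T:Odd}}\label{S:s}

Let $n\ge3$ and let $\mathcal X$ be the space of radial functions in $C(\overline B)$. By Lemma \ref{L:h} and (\ref{GB}), $\mathcal G_s$ is a family of compact operators on $\mathcal X$, holomorphic in a neighborhood of $(0,1]$. Thus
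$$
\mathcal F(s,u)=u-\mathcal G_s\big(u^{p(s)}\big)
$$
is real analytic on $\{u>0\}$, and $\partial_u\mathcal F$ is Fredholm of index zero. By Theorem \ref{T:Structure}, the zeros of $\mathcal F(s,\cdot)$ are in bijection with the profiles. A zero is nondegenerate exactly when $\partial_u\mathcal F$ is invertible.

\medskip
\noindent{\bf Proof of Theorem \ref{T:Unique}.}
Let $s=1$. In the half space, a zero of $\mathcal F$ extends evenly to a solution of $u=c_1|x|^{2-n}*u^p$ in $\R^n$, the convolution being Euclidean here. By \cite{CLO} it is an Aubin--Talenti function, necessarily centered on $\partial\R^n_+$. So $\mathcal F(1,\cdot)$ has exactly one zero $u_1$, whose profile is constant.

An element of the kernel of $\partial_u\mathcal F(1,u_1)$ extends evenly to a finite energy solution of the linearized equation in $\R^n$. By \cite{Rey,BE} and evenness, it is a combination of the $Z_e$. Being radial in the ball, it vanishes.

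By the implicit function theorem, for $s$ near $1$ there is exactly one zero of $\mathcal F(s,\cdot)$ near $u_1$, and it is nondegenerate. Lemma \ref{L:compact} with $J=[\frac12,1]$ shows that all zeros tend to $u_1$ as $s\to1$. Finally, extremals exist \cite{MN}, and they do not change sign because $\E(|u|,|u|)<\E(u,u)$ otherwise. \QED

\noindent{\bf Proof of Theorem \ref{T:Odd}.}
Let $N(s)$ be the number of nondegenerate zeros of $\mathcal F(s,\cdot)$. Fix $s_*\in(0,1)$ and a zero $(s_*,u_*)$. Near this point, the Lyapunov--Schmidt procedure reduces $\mathcal F=0$ to an equation $\Phi(s,\zeta)=0$. Here $\Phi$ is a holomorphic germ from $\mathbb C\times\mathbb C^m$ to $\mathbb C^m$, real at real points, and nondegeneracy means $\Delta:=\det\partial_\zeta\Phi\ne0$.

Let $\mathcal V$ be the union of those irreducible components of the complex germ $\{\Phi=0\}$ on which $\Delta\not\equiv0$. Where $\Delta\neq0$, the zero set is a graph over $s$. So each of these components is a curve on which $s$ is not constant. Consequently, in a small neighborhood, $\mathcal V$ meets $\{s=s_*\}\cup\{\Delta=0\}$ at most in the base point. The rest of $\mathcal V$ is a covering of a punctured disc around $s_*$, with a finite number $l\ge0$ of sheets, and its fibers shrink to the base point as $s\to s_*$.

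The set $\mathcal V$ is invariant under complex conjugation. Hence, for real $s\ne s_*$, the number of real points in the fiber has the parity of $l$. It is constant on each side of $s_*$.

By Lemma \ref{L:compact}, finitely many such neighborhoods contain all the zeros with $s$ near $s_*$. Since the fibers shrink to distinct base points, no nondegenerate zero is counted twice. Thus $N$ is finite near $s_*$, constant on each side of $s_*$, and of the same parity on the two sides.

Let $\Sigma_n$ be the set of points near which $N$ is not constant. We have shown that it has no accumulation point in $(0,1)$, and that the parity of $N$ is constant outside it. By Theorem \ref{T:Unique}, $N=1$ on $(s_n,1)$. \QED

\noindent{\bf Conjecture.} {\em The conclusion of Theorem \ref{T:Unique} holds for all $s\in(0,1)$.}

\medskip
By Lemma \ref{L:compact} and Theorem \ref{T:Unique}, for $n\ge3$ it would suffice to prove that $\partial_u\mathcal F$ is invertible at every zero.

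\section{Bounded domains and proof of Theorem \ref{T:Domains}}\label{S:Domains}

Let $s>\frac12$ and $n>4s$. We normalize $U$ by $\ell=1$, $\xi=0$, so that $U$ is radial in $x'$ on the whole of $\R^n$. Put $U_\eps=\eps^{-a}U(\cdot/\eps)$.

\begin{Lemma}\label{L:U}
It holds that $U\le C(1+|x|)^{-2a}$ on $\R^n$, and
\begin{equation}\label{Ueps}
\int_{\R^n}U_\eps^2+\iint_{\R^{2n}}\min\{1,|x|^2+|y|^2\}\,(U_\eps(x)-U_\eps(y))^2K(x,y)\le C\eps^{2s}.
\end{equation}
\end{Lemma}

\proof By approximation, $U$ is the Riesz potential of $f+f_-$, where $f=U^p\chi_{\R^n_+}$ and $f_-$ is as in Section \ref{S:Green}. Take $\delta<1-s$. Formulas (\ref{Mball}) and (\ref{FR}) give $\int_B|M(\zeta,y)|\,dy\le C\varrho(\zeta)^{\delta-s}$. Since $f$ corresponds to a bounded function in the ball, $f_-$ satisfies (\ref{fminus}).

Split the potential into the parts near and far from $x$. We obtain the bound on $U$, and
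$$
|U(x)-U(y)|\le C|x-y|^{s+\delta}(1+|x|)^{-2a-s-\delta}\qquad\text{if }2|x-y|\le1+|x|.
$$
As $4a>n$, we infer that $U\in L^2(\R^n)$ and that $\int(U(x)-U(y))^2K(x,y)\,dy\le C(1+|x|)^{-n-2s}$. Now (\ref{Ueps}) follows by scaling. \QED

In particular,
\begin{equation}\label{zeta}
\E(\zeta U_\eps;\R^{2n})=O(\eps^{2s})\qquad\text{if $\zeta$ is bounded and Lipschitz, and }\zeta(0)=0.
\end{equation}

Let $\D_\Omega$ be the Hilbert space \cite{DRV} with norm $\|u\|^2=\E(u;\R^{2n}\setminus(\R^n\setminus\Omega)^2)+\lambda\int_\Omega u^2$. Uniformly in $\lambda\ge1$, this norm controls the norm in $L^{p+1}(\Omega)$ and the $L^2$ norm on any fixed ball. Critical points of
$$
\mathcal J(u)=\frac12\|u\|^2-\frac1{p+1}\int_\Omega u_+^{p+1}
$$
are nonnegative, as one sees by testing with $u_-$, and they solve (\ref{POmega}).

For $x\in\R^n_-$ we have $\int_{\R^n_+}(y_1-x_1)K(x,y)\,dy=b|x_1|^{1-2s}$ with $0<b<\infty$. We put
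$$
\eps=\lambda^{-\frac1{2s-1}},\qquad A=ab\int_{\R^n_-}|x_1|^{1-2s}U^2,\qquad A'=\int_{\R^n_+}U^2.
$$
Then $\lambda\eps^{2s}=\eps$, and $A,A'$ are positive and finite. For $\tau=(t_i,\xi_i)_{i\le k}\in((0,\infty)\times\partial\Omega)^k$ let
$$
\Psi(\tau)=\sum_{i=1}^k\big(A't_i^{2s}-AH(\xi_i)t_i\big).
$$
Each term has a unique, nondegenerate minimum in $t_i$ when $H(\xi_i)>0$. So $\nabla\Psi$ has an isolated zero $\tau^0=(t_i^0,\xi_i^0)$ of nonzero degree. From now on $\tau$ stays in a small neighborhood of $\tau^0$.

We use charts that are conformal to first order, up to a trace free shear. For $\xi$ near $\xi_i^0$, choose orthonormal coordinates centered at $\xi$ and depending smoothly on $\xi$, in which $\Omega$ is locally $\{y_1>g_\xi(y')\}$. Here $g_\xi=\frac12H(\xi)|y'|^2+q_\xi(y')+O(|y'|^3)$, where $q_\xi$ is a trace free quadratic form. The map
$$
\Phi_\xi(x)=x+\big(g_\xi(x')+\tfrac12H(\xi)x_1^2\big)e_1-H(\xi)x_1x
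$$
takes $\R^n_+$ to $\Omega$ near the origin. Fix a small $r>0$, and let $\Phi_{i,\tau}(x)=\Phi_{\xi_i}(t_ix)$ for $x\in B_{2r}$. A function $z$ on $B_{2r}$ is {\em transplanted} to $\big(|\det D\Phi_{i,\tau}|^{-a/n}z\big)\circ\Phi_{i,\tau}^{-1}$. Let $z=\chi U_\eps$, where $\chi\in C_0^\infty(B_r)$ is a nonnegative radial function equal to $1$ near $0$. Our approximate solution $W_\tau$ is the sum of the $k$ transplants of $z$.

It is convenient to move the parameters into the quadratic form. By cutting off the transition maps, we find diffeomorphisms $\Theta_\tau$ of $\R^n$ that depend smoothly on $\tau$, preserve $\Omega$, equal the identity outside a compact set, and satisfy $\Theta_\tau\circ\Phi_{i,\tau^0}=\Phi_{i,\tau}$. The substitution $u\mapsto|\det D\Theta_\tau|^{a/n}u\circ\Theta_\tau$ preserves $\int_\Omega u_+^{p+1}$ and takes $W_\tau$ to $W:=W_{\tau^0}$. It turns $\mathcal J$ into
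$$
\mathcal J_\tau(u)=\frac12Q_\tau(u,u)-\frac1{p+1}\int_\Omega u_+^{p+1}.
$$
The forms $Q_\tau$ are smooth in $\tau$. Uniformly in $\lambda$, they are equivalent to $\|\cdot\|^2$ and have bounded derivatives.

\begin{Lemma}\label{L:exp}
Uniformly in $\tau$, as $\lambda\to\infty$,
$$
\nabla_\tau\mathcal J_\tau(W)=\frac\eps2\nabla\Psi(\tau)+o(\eps),\qquad \|\mathcal J_\tau'(W)\|+\|\nabla_\tau\mathcal J_\tau'(W)\|=o(\sqrt\eps).
$$
\end{Lemma}

\proof All the expansions below may be differentiated in $\tau$, with the same bounds for the remainders, because $\tau$ enters only through smooth coefficients. Pairs of points that do not lie in a common chart contribute $O(\|W\|_{L^2}^2)=O(\eps^{2s})$ to $Q_\tau(W,W)$, and $O(\eps^s)\|\phi\|$ to $Q_\tau(W,\phi)$. So we work in one chart.

Write $t=t_i$, $H=H(\xi_i)$, $q=q_{\xi_i}$ and $\Phi=\Phi_{i,\tau}/t$. Put $\omega=|\det D\Phi|^{-a/n}$; then $\omega=1+atHx_1+O(|x|^2)$. By scale invariance, the nonlocal energy of $W_\tau$ in the chart is
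$$
\frac12\iint_{T\cap B_{2r}^2}\frac{(\omega(x)z(x)-\omega(y)z(y))^2}{\omega(x)\omega(y)}\,\mathfrak k(x,y)K(x,y),\qquad
\mathfrak k=\frac{|x-y|^{n+2s}\,(\omega(x)\omega(y))^{-p}}{|\Phi(x)-\Phi(y)|^{n+2s}}.
$$
The quadratic part of $\Phi$ is $t\big(\frac H2P+q(x')e_1\big)$, where $P=|x|^2e_1-2x_1x$ satisfies
$$
(P(x)-P(y))\cdot(x-y)=-(x_1+y_1)|x-y|^2.
$$
Hence $H$ cancels from $\mathfrak k$ at first order:
$$
\mathfrak k=1-(n+2s)\,t\,\frac{(x_1-y_1)(q(x')-q(y'))}{|x-y|^2}+O(|x|^2+|y|^2).
$$
Further,
$$
\frac{(\omega(x)z(x)-\omega(y)z(y))^2}{\omega(x)\omega(y)}=(z(x)-z(y))^2+atH(x_1-y_1)(z(x)^2-z(y)^2)+\mathfrak r,
$$
where $|\mathfrak r|\le C(|x|^2+|y|^2)(z(x)-z(y))^2+C|x-y|^2(z(x)^2+z(y)^2)$. By (\ref{Ueps}), all second order terms contribute $O(\eps^{2s})$. The term containing $q$ integrates to zero, since $z$ is radial in $x'$ and $q$ is trace free.

In the term containing $H$ we can integrate over all of $T$, at the cost of $O(\eps^{2s})$, because $s>\frac12$. Remove the set $\{|x-y|<\eta\}$, use the symmetry in $x,y$, and let $\eta\to0$. The integral in $y$ vanishes for $x\in\R^n_+$, so
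$$
\frac12\iint_T(x_1-y_1)(z(x)^2-z(y)^2)K=-b\int_{\R^n_-}|x_1|^{1-2s}z^2=-\frac Aa\,\eps+o(\eps).
$$
The mass term is $\lambda t^{2s}\int_{\R^n_+}z^2(1+O(|x|))=\eps A't^{2s}+o(\eps)$. The remaining terms do not depend on $\tau$. Since $\eps^{2s}=o(\eps)$, the first claim follows.

For the second claim, let $\psi$ be the composition of a test function $\phi$ with the chart, multiplied by a cut-off function equal to $1$ on $B_{3r/2}$. Then $\E(\psi,\psi)\le C\|\phi\|^2$. After scaling, the kernel in the chart is $K\cdot(1+O(|x|+|y|))$. By (\ref{Ueps}), (\ref{zeta}) and the Cauchy--Schwarz inequality, the nonlocal and nonlinear terms of $\mathcal J'(W_\tau)\phi$ add up to a bounded multiple of
$$
\E(U_\eps,\psi)-\int_{\R^n_+}U_\eps^p\psi+O(\eps^s)\|\phi\|=O(\eps^s)\|\phi\|.
$$
Splitting the mass term at $|x|=L\eps$, we bound it by
$$
\Big(C(L)\,\lambda\eps^{2s}+C\sqrt{\lambda\eps^{2s}}\,\|U\|_{L^2(|x|>L)}\Big)\|\phi\|.
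$$
As $L$ is arbitrary, this is $o(\sqrt\eps)\|\phi\|$. \QED

\noindent{\bf Proof of Theorem \ref{T:Domains}.}
Let $Z_1,\dots,Z_n\in\D$ be the solutions to (\ref{lin}) generated by the symmetries of $U$. Take $\vartheta_j\in C_0^\infty(\R^n_+)$ with $\int\vartheta_jZ_l=\delta_{jl}$. Define the functional $\vartheta_{ij,\tau}$ on $\D_\Omega$ as follows: undo the $i$-th transplantation, rescale by $\eps$ so that $U_\eps$ becomes $U$, and integrate against $\vartheta_j$. Let $\mathcal N$ be the common kernel of the $\vartheta_{ij,\tau^0}$.

We claim that the restriction of $\mathcal J_\tau''(W)$ to $\mathcal N$ has a uniformly bounded inverse for large $\lambda$. Otherwise there are $\lambda_m\to\infty$, $\tau_m$ and $\phi_m\in\mathcal N$ such that $\|\phi_m\|=1$ and $\mathcal J''_{\tau_m}(W)\phi_m\to0$ in $\mathcal N'$. In each chart, a subsequence of the rescaled functions converges weakly in $L^2_{\rm loc}(\R^n)$, and strongly in $L^2_{\rm loc}(\overline{\R^n_+})$. By lower semicontinuity the limit $\phi$ is in $\D$, and $\int\vartheta_j\phi=0$.

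The rescaled kernels converge locally to $K$, and $\lambda\eps^{2s}\to0$. Test with transplants of rescaled functions from $C_0^\infty(\R^n)$, which is dense in $\D$. We find that $\phi$ solves (\ref{lin}) with an additional source $\sum\alpha_j\vartheta_j$. Testing with $Z_l$ gives $\alpha_l=0$, and then $\phi=0$ by nondegeneracy. Hence $\int_\Omega W^{p-1}\phi_m^2\to0$, and $Q_{\tau_m}(\phi_m,\phi_m)\to0$. This contradiction proves the claim.

By the contraction principle and Lemma \ref{L:exp}, there is a unique small $\phi_\tau\in\mathcal N$ such that $W+\phi_\tau$ is critical for $\mathcal J_\tau$ on $W+\mathcal N$. It is of class $C^1$ in $\tau$, and $\|\phi_\tau\|=o(\sqrt\eps)$. Put $\mathfrak j(\tau)=\mathcal J_\tau(W+\phi_\tau)$. Since $W$ and $\mathcal N$ do not depend on $\tau$, Lemma \ref{L:exp} gives
$$
\nabla\mathfrak j(\tau)=\frac12(\nabla_\tau Q_\tau)(W+\phi_\tau,W+\phi_\tau)=\frac\eps2\nabla\Psi(\tau)+o(\eps).
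$$
By degree theory, $\mathfrak j$ has a critical point $\tau_\lambda$, and $\tau_\lambda\to\tau^0$.

Let $u_\tau$ be the function corresponding to $W+\phi_\tau$ in the original variables. It solves
$$
\mathcal J'(u_\tau)=\sum_{i,j}\alpha_{ij}\vartheta_{ij,\tau},\qquad \vartheta_{ij,\tau}(u_\tau)=\int\vartheta_jU.
$$
The functionals $\vartheta_{ij,\tau}$ are smooth in $\tau$, and the linearization of this system is invertible by the claim. So $u_\tau$ is of class $C^1$ in $\tau$, and
$$
\nabla\mathfrak j(\tau)=\sum_{i,j}\alpha_{ij}\,\vartheta_{ij,\tau}(\nabla_\tau u_\tau)=-\sum_{i,j}\alpha_{ij}\,(\nabla_\tau\vartheta_{ij,\tau})(u_\tau).
$$
Multiply the derivatives with respect to $\xi_i$ by $\eps$. In the rescaled $i$-th chart, $u_\tau$ tends to $U$, while $t_i\partial_{t_i}$ and $\eps t_i\partial_{\xi_i}$ tend to the generators of dilations and horizontal translations. So the matrix acting on the $\alpha_{ij}$ tends to a block diagonal matrix, whose blocks are invertible because $\int\vartheta_jZ_l=\delta_{jl}$.

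Therefore all the $\alpha_{ij}$ vanish at $\tau_\lambda$, and $u_\lambda=u_{\tau_\lambda}$ is a critical point of $\mathcal J$. The asserted concentration follows from $\|u_\lambda-W_{\tau_\lambda}\|\to0$. \QED

\appendix
\section{The multiplier $m_s$}\label{A}

\noindent{\bf Proof of Lemma \ref{L:m}.}
Let $D_s(\nu)=\cos\pi\nu-\theta_s(\nu)\sin\pi s$ and $\nu_s=s-\frac12$. Since $\theta_s(\nu_s)=1$ and $\cos\pi\nu_s=\sin\pi s$, both $D_s$ and the numerator in (\ref{m}) vanish at $\pm\nu_s$. Both are even in $\nu$.

We claim that, for real $s\in(0,1]$, the only zero of $D_s$ in the strip $|\mathrm{Re}\,\nu|\le\frac12$ is $\nu^2=\nu_s^2$, and that it is simple in the variable $\nu^2$. We use the products
$$
\cos\pi\nu=\prod_{k\ge0}\Big(1-\frac{\nu^2}{(k+\frac12)^2}\Big),\qquad
\frac{\theta_s(0)}{\theta_s(\nu)}=\prod_{k\ge0}\Big(1-\frac{\nu^2}{(k+\frac12+s)^2}\Big).
$$
For real $\nu^2\le\frac14$, the derivative of $\cos\pi\nu$ with respect to $\nu^2$ is negative and that of $\theta_s$ is positive. This proves the claim on the axes.

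Now let $0<\mathrm{Re}\,\nu\le\frac12$ and $\mathrm{Im}\,\nu>0$. All the factors have arguments in $(-\pi,0)$. Since $\cos\pi\nu$ stays in the fourth quadrant, the arguments in the first product add up to a number in $[-\frac\pi2,0)$. Those in the second product are smaller in modulus, term by term. Hence $\mathrm{Im}\,\theta_s>0$ and $\mathrm{Im}\,D_s<0$. The other quadrants follow by symmetry, and the claim is proved.

By Stirling's formula, $\theta_s=O(|\nu|^{2\mathrm{Re}\,s}e^{-\pi|\mathrm{Im}\,\nu|})$ in vertical strips. So the argument principle shows that, for small $\delta$ and complex $s$ near $s_0$, the function $D_s$ has no other zeros in $|\mathrm{Re}\,\nu|<\frac12+2\delta$. After cancelling the factor $\nu^2-\nu_s^2$, we see that $m_s$ is holomorphic in $(s,\nu)$ in this strip, is even, and decays exponentially. The identity
$$
1+m_s=\frac{(1+\theta_s)(\cos\pi\nu-\sin\pi s)}{D_s}
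$$
gives $1+m_{s_0}(\nu_{s_0})\ne0$, because its numerator also has a simple zero in $\nu^2$.

It remains to invert the transform. Write a kernel $\mathsf k$ as a function of $\zeta=\cosh d$, and set $y_1=e^t$ in the definition of $\widehat{\mathsf k}$. We get
$$
\widehat{\mathsf k}(\nu)=\int_\R e^{\nu t}\mathcal A(t)\,dt,\qquad \mathcal A(t)=c\int_{\cosh t}^\infty\mathsf k(\zeta)(\zeta-\cosh t)^{\frac{n-3}2}d\zeta.
$$
For $\widehat{\mathsf k}=m_s$, Fourier inversion and a shift of the contour give a smooth even function $\mathcal A$, holomorphic in $s$, all of whose derivatives are $O(e^{-(\frac12+\delta)|t|})$. As a function of $\zeta=\cosh t\ge1$ it is smooth, and $|\partial_\zeta^j\mathcal A|\le C(j)\zeta^{-\frac12-\delta-j}$. The kernel $\sM_s$ is a constant multiple of its Weyl derivative of order $\frac{n-1}2$, and (\ref{Mdecay}) follows. \QED

\end{document}
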